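\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\CP{\mathbb{C}P}
\def\RP{\mathbb{R}P}
\def\ri{\mathrm{i}}
\def\eps{\varepsilon}
\def\di{\partial}
\def\calA{\mathcal A}
\def\calB{\mathcal B}
\def\calK{\mathcal K}
\def\calL{\mathcal L}
\def\calN{\mathcal N}
\def\calO{\mathcal O}
\def\calS{\mathcal S}
\def\jp{\langle p\rangle}
\def\Vol{\operatorname{Vol}}
\def\dvol{\,d\mathrm{vol}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{egg}{Example}

\begin{document}
\title[Special Lagrangians from Minimal Submanifolds]{Special Lagrangians from Minimal Submanifolds of $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\CP^n$ be a closed minimal submanifold, of any dimension and codimension, whose Jacobi fields come from Killing fields. We prove that for all large $N$ its conormal bundle in $T^*\CP^N$ is Hamiltonian isotopic to a nearby complete, asymptotically conical submanifold which is special Lagrangian for the Stenzel metric. No austerity is assumed. We also show that minimality is necessary.
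\end{abstract}

\maketitle

\section{Introduction}
On an oriented Lagrangian submanifold $L$ of a Calabi-Yau manifold, the holomorphic volume form restricts to $e^{\ri\theta}$ times the Riemannian volume form. When the phase $\theta$ is constant, $L$ is {\em special Lagrangian}, and it minimizes volume. One of the few general sources of examples is due to Harvey and Lawson \cite{HL}: the conormal bundle of $M\subset\R^n$ has constant phase exactly when $M$ is {\em austere}, meaning that each shape operator has the same spectrum as its negative.

This construction has been carried over to Stenzel's complete Ricci-flat metrics \cite{St}, by Karigiannis and Min-Oo \cite{KM} for $T^*S^n$ and by Ionel and Ivey \cite{II} for $T^*\CP^n$. Its drawback is that austerity is in general an overdetermined system, of which minimality is only the first equation (see \cite{Br,II4}). In $\CP^n$ this is felt already in dimension two, since by \cite{II} an austere surface is a holomorphic curve or a piece of $\RP^2$. Ivey \cite{Iv} found a finite-dimensional family of austere hypersurfaces in $\CP^2$, and Arai and Baba \cite{AB} constructed special Lagrangians of cohomogeneity one in $T^*\CP^n$. In flat space one can also translate the conormal fibers by a closed 1-form \cite{KL,IK}. The resulting system is again overdetermined in general, and Merkel \cite{Me} showed that such translations give nothing new in $T^*S^n$.

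In this paper we show that all the austere conditions except minimality can be dropped, provided that we raise the ambient dimension and allow the fibers to bend. Regard $\CP^n$ as a linear subspace of $\CP^N$. Our main result (Theorem \ref{mainthm}) says the following.
\begin{quote}
\em Let $M\subset\CP^n$ be a closed minimal submanifold all of whose Jacobi fields come from Killing fields. For every sufficiently large $N$, the conormal bundle of $M$ in $T^*\CP^N$ is Hamiltonian isotopic to a complete, properly embedded, asymptotically conical special Lagrangian submanifold. The deformation has size $O(1/N)$.
\end{quote}
No symmetry is required of $M$. If $M$ does have symmetries, the hypothesis need only be checked for invariant Jacobi fields.

The argument is arranged as follows.
\begin{itemize}
\item In section \ref{lagsect} we describe Lagrangians near the conormal bundle by generating functions, and find exactly how their phase depends on $N$ (see Lemma \ref{phaselemma}).
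\item In section \ref{slsect} we solve the special Lagrangian equation up to a finite-dimensional error (see Prop. \ref{solveprop}).
\item In section \ref{exsect} we show that this error is governed by the volume of $M$ (see Theorem \ref{reducethm}, which applies to every closed minimal submanifold). We deduce the main result and its converse (Theorem \ref{convthm}). We also show that every compact homogeneous space is the base of a vector bundle which immerses as an asymptotically conical special Lagrangian (Corollary \ref{homcor}).
\end{itemize}

Three remarks will help to place the result.
\begin{enumerate}
\item The isotopy is not compactly supported: finding the asymptotic cone is the main part of the problem. We give no explicit bound for $N$. For degenerate $M$, existence is reduced to the persistence of a critical point of a function of finitely many variables, and we do not claim that this always holds.

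\medskip
\item After dividing by the group $U(N-n)$, the extra dimensions become a drift term of size $N$. This term absorbs every error in the phase except one, the mean curvature of $M$. We keep the symmetry which negates covectors. This excludes the even modes, which would resonate with eigenvalues of the Laplacian of $M$ near $2N$.

\medskip
\item Several tools are borrowed. The use of a high-dimensional rotational symmetry to create a drift appears in Perelman's work \cite[\S6]{Pe}. Nondegeneracy plays the same role here as in the work of Pacard and Ritor\'e \cite{PR}. Offsetting a polynomially large inverse by an approximate solution of high order follows \cite{MM,MMP}. Dimension-free Schauder estimates can be found in \cite{KP}.
\end{enumerate}

\section{Lagrangian Submanifolds via Generating Functions}\label{lagsect}
From now on $M$ is a closed connected manifold, immersed with codimension $c\ge1$ in $\CP^n$, which has holomorphic sectional curvature $4$. Its normal bundle is $\calN$, its shape operators are $A_\xi$, and $H$ is the trace of its second fundamental form. We identify vectors with covectors, and write
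$$N=n+q,\qquad \ell=q-1.$$

\subsection{The Stenzel Metric}
For $\eps\ge0$ let
$$X_\eps=\{(z,w)\in\C^{N+1}\times\C^{N+1}\mid z\ne0,\ z\cdot w=0,\ |z|^2-|w|^2=\eps\}/U(1),$$
where the dot product is $\C$-bilinear and $U(1)$ acts with weights $1$ and $-1$. This is a hyperk\"ahler quotient of flat space \cite{HKLR}, and $X_1$ is Calabi's space \cite{Ca}. The form $\lambda=\Re(w\cdot dz)$ assigns to $(z,w)$ a covector at $[z]$ of length $r=|z||w|$. In this way $X_\eps$ is identified with $T^*\CP^N$ for $\eps>0$, the cone $X_0$ is identified with the complement of the zero section, and $\lambda$ becomes the Liouville form. We put
$$\rho=|z|^2=\tfrac12\bigl(\eps+\sqrt{\eps^2+4r^2}\bigr).$$

We use the complex structure $J$ in which $z^+=z+\ri\bar w$ and $z^-=\bar z+\ri w$ are holomorphic. The K\"ahler form is $-d\lambda$. The holomorphic volume form $\Omega$ is a constant multiple of $\sigma^N$, where $\sigma=\sum dz^+_j\wedge dz^-_j$. For $\eps=1$ this is, up to scale, the Stenzel structure used in \cite{II}. Indeed, $([z^+],[z^-])$ is the map $\Phi$ of that paper, and the K\"ahler potential is a multiple of $|z^+||z^-|$. A vector of length $t$ there corresponds to a covector of length $r=\frac12\sinh2t$ here, a radial change which preserves conormal bundles.

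The following facts can be read off from the quotient description.
\begin{enumerate}
\item[(a)] The structures depend smoothly on the covector and on $\eps$, as long as these are not both zero. Multiplying both by $t>0$ multiplies the metric by $t$ and $\Omega$ by $t^N$.
\item[(b)] At a covector $p$, consider the horizontal and vertical directions $(dx,Dp)$ that are orthogonal to the complex line through $p$. On these the metric is $\rho|dx|^2+\rho^{-1}|Dp|^2$, and they are orthogonal to the remaining four directions.
\item[(c)] Isometries of $\CP^N$, including the antiholomorphic ones, preserve the metric and $J$, and preserve $\sigma$ up to sign. Negating covectors takes $\sigma$ to $-\bar\sigma$.
\end{enumerate}

\subsection{Deforming the Conormal Bundle}
Let $E_q$ be the normal bundle of $M$ in $\CP^{n+q}$. We write a vector in $E_q$ over $x\in M$ as $p=(\xi,\eta)$, where $\xi\in\calN_x$ and $\eta$ is normal to $\CP^n$, and we set
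$$s=|\eta|^2,\qquad \jp=(1+|p|^2)^{1/2}.$$
A function is {\em invariant} if it depends only on $(x,\xi,s)$. Such a function is defined on all the $E_q$ at once. It is smooth (or $C^{2,\alpha}$) on $E_q$ if and only if it is so on $E=E_1$, and in the smooth case it is a smooth function of $s\ge0$. All norms will be taken on the fixed manifold $E$.

For $x=[\zeta]$ with $|\zeta|=1$ and a normal vector $y$ at $x$, lifted horizontally to $\zeta$, put $\psi(x,y)=[\zeta+y]$. This is a tubular neighborhood map whose radius does not depend on $q$. Given an invariant function $f$, let $L_f$ be the immersion of $E_q$ that is given in a local orthonormal trivialization by
\begin{equation}\label{Lf}
(x,p)\longmapsto f_x\,dx+p\cdot dy\ \in\ T^*_{\psi(x,y)}\CP^N,\qquad y=-f_p.
\end{equation}
This does not depend on the trivialization. Since $\lambda$ pulls back to $d(f+p\cdot y)$, the immersion $L_f$ is an exact Lagrangian. For $f=0$ it is the conormal bundle of $M$. For $f=\langle\xi,V\rangle$, with $V$ a section of $\calN$, it is the conormal bundle of $\psi(-V)$. We always assume that the quantities
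\begin{equation}\label{jets}
f_p,\quad f_x/\jp,\quad \jp f_{pp},\quad f_{xp},\quad f_{xx}/\jp
\end{equation}
are uniformly small. Because $\psi$ differs from the normal exponential map by $O(|y|^3)$, along $L_f$ we have
\begin{equation}\label{rsq}
r^2=|p|^2+O\bigl(|p|^2|f_p|^2+|f_x|^2\bigr).
\end{equation}
Hence $L_f$ is proper, and so complete.

If $M$ is embedded, then so is $L_f$. In that case we may view $f(x,p)$ as a function on the cotangent bundle of the tubular neighborhood and cut it off in $y$. The resulting Hamiltonian vector field grows at most linearly, so it is complete. With the appropriate sign, its flow carries $L_0$ to $L_{tf}$ for $0\le t\le1$.

\subsection{Computing the Phase}
Let $\theta_q(f)$ be the phase of $L_f\subset T^*\CP^{n+q}$, as a real-valued function on the orientable manifold $E_q$. We choose it continuously in $f$, and normalize $\Omega$ so that $\theta_q(0)=0$ along $p=0$. By (c), $\theta_q(f)$ is odd in $p$ whenever $f$ is.

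The determinant computed by Ionel and Ivey \cite[\S3]{II} reads, in our notation,
$$\theta_q(0)=\arg\det\bigl(I+\rho^{-2}(\ri\xi)^T\otimes(\ri\xi)^T-\ri\rho^{-1}A_\xi\bigr),$$
where $(\ri\xi)^T$ is the component of $\ri\xi$ tangent to $M$. Austerity is the vanishing of this function. We will use only its leading term,
\begin{equation}\label{theta0}
\theta_q(0)=-\langle\xi,H\rangle/\rho+O(|\xi|^3/\rho^3).
\end{equation}

\begin{lemma}\label{phaselemma}
For invariant $f$,
$$\theta_q(f)=\theta_1(f)+2\ell\arctan\tau,\qquad\text{where}\quad\tau=\frac{2\rho f_s}{1+|y|^2}.$$
\end{lemma}
\begin{proof}
Let $z'',w'',y''$ denote the last $q$ components. The point \eqref{Lf} has $z=m(\zeta+y)$ and $\bar w''=\eta/m$, where $m^2=\rho/(1+|y|^2)$. Since $y''=-2f_s\eta$, we get $z''=-\tau\bar w''$.

By symmetry and continuity we may assume that $\eta$ is nonzero and lies along the first of the $q$ extra axes. The tangent space of $L_f$ is then the sum of the tangent space for $q=1$ and the orbit directions $\delta z=-\tau\,\delta\bar w$ in the last $\ell$ coordinates. This sum is orthogonal both for $\sigma$ and for the metric. On the second summand
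$$\sigma=(\ri-\tau)^2\sum d\bar w_j\wedge dw_j=-(1+\ri\tau)^2\sum d\bar w_j\wedge dw_j,$$
and the $\ell$th power of this contributes $2\ell\arctan\tau$ to the phase.
\end{proof}

\subsection{The Volume of the Link}
If $f$ is homogeneous of degree one in $p$, then \eqref{Lf} defines a Lagrangian cone in $X_0$. Let $\Lambda_f$ be its link in $\{r=1\}$, parametrized by the unit sphere bundle of $E_q$. Norms of homogeneous functions are taken on the unit sphere bundle $S$ of $E$.

\begin{lemma}\label{vollemma}
There are constants $c_N>0$, depending only on the dimensions, with the following property. Suppose that $f$ is invariant and homogeneous of degree one, with $\|f\|_{C^2}=o(\ell^{-1/2})$ as $\ell\to\infty$. Let $\mu$ be the volume measure of $\Lambda_f$ divided by $c_N$. Then $\mu(\Lambda_f)\to\Vol(M)$, and for sections $V,V'$ of $\calN$,
\begin{equation}\label{moments}
2\ell\int\langle\xi,V\rangle\langle\xi,V'\rangle\,d\mu\to\int_M\langle V,V'\rangle,\qquad \int|\xi|^{2j}d\mu=O(\ell^{-j}).
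\end{equation}
The convergence is uniform in compact families of immersions. If the immersion moves while $f$ is held fixed, by means of isometries between the normal bundles, then the derivative of $\mu(\Lambda_f)$ converges to that of $\Vol(M)$.
\end{lemma}
\begin{proof}
Away from $\eta=0$, the link fibers over $\CP^{\ell}$, and the fiber is the link for $q=1$. By the splitting in the last proof, the metric orthogonal to the fibers is $(1+\tau^2)|w''|^2$ times the Fubini-Study metric. On $X_0$ we have $\rho=r$. So after rescaling to $r=1$, and using \eqref{rsq}, this factor becomes
$$\frac{s(1+|y|^2)(1+\tau^2)}{r^2}=(1-|\xi|^2)(1+e)\qquad\text{on }S,$$
where $e$ is a smooth function of the point and of $(df,f_s)$ which vanishes to second order in the latter. Invariant functions on $\Lambda_f$ are therefore integrated against a constant multiple of
$$(1-|\xi|^2)^\ell(1+e)^\ell\dvol_f,$$
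where $\dvol_f$ is the volume form on $S$ of the link for $q=1$.

By hypothesis $(1+e)^\ell\to1$ and $\dvol_f\to\dvol_0$, along with their derivatives with respect to the immersion. By (b), along $\xi=0$ the form $\dvol_0$ is the product of the volume form of $M$, the measure $d\xi$, and arclength on a circle of fixed length. The lemma follows on substituting $\xi=\xi'/\sqrt\ell$ and using dominated convergence.
\end{proof}

\section{The Special Lagrangian Condition}\label{slsect}
Let $G$ be a compact group, possibly trivial, acting on $M$ and acting isometrically on $\CP^n$, so that the immersion is equivariant. Let $\Gamma$ be the space of smooth $G$-invariant sections of $\calN$, with the $L^2$ inner product. We call a function on $E$ {\em admissible} if it is invariant, $G$-invariant, and odd in $\xi$.

\subsection{Setting Up the Equation}
Compactify $E$ as the space of rays $\overline E=\{(x,p,\eps)\mid\eps\ge0,\ (p,\eps)\ne0\}/\R_+$. Let $\calS_j$ be the space of admissible functions in $\jp^jC^\infty(\overline E)$. Each $g\in\calS_j$ extends to a smooth function $g(x,\xi,s,\eps)$, homogeneous of degree $j$ in $(p,\eps)$. We define $\beta:\calS_{-1}\to\Gamma$ by
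$$\beta(g)=\di_\xi g\,(x,0,1,0).$$

Fix $0<\alpha<1$, and define H\"older norms on $E$ using the metric $|dx|^2+\jp^{-2}|Dp|^2$, which has a cylindrical end. Fix a cutoff $\chi_\infty(|p|)$, equal to $0$ near $p=0$ and to $1$ near infinity. Let $\calB_j^{k}$ be the Banach space of admissible functions
$$\chi_\infty\,(u_j+u_{j-1})+u',$$
where $u_i$ is homogeneous of degree $i$ and of class $C^{k,\alpha}$, and $u'\in\jp^{j-2}C^{k,\alpha}(E)$. The norm is the sum of the three norms. Note that $\calS_j\subset\calB_j^k$.

For $\kappa\in\Gamma$ put $m_\kappa=\langle\xi,\kappa\rangle/\jp$. We will first solve $\theta_q(f)=m_\kappa$, allowing $\kappa$ to vary in a finite-dimensional space. By Lemma \ref{phaselemma}, for large $\ell$ this is equivalent to
\begin{equation}\label{maineq}
4\ell f_s+F(f,\kappa)=0,\qquad F=\frac{1+|y|^2}{\rho}\,2\ell\tan\frac{\theta_1(f)-m_\kappa}{2\ell}.
\end{equation}
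By (a), $\jp F$ is a smooth function of the point of $\overline E$, the quantities \eqref{jets}, $\kappa$, and $1/\ell$, including at $1/\ell=0$. By (c), it preserves admissibility. Thus $F$ takes small elements of $\calS_1$ into $\calS_{-1}$. By Taylor's formula in $1/|p|$, it also takes a neighborhood of $0$ in $\calB^2_1$ into $\calB^0_{-1}$, with first and second derivatives bounded independently of $\ell$.

Let $P$ be the derivative of $F$ with respect to $f$, at $f=0$ and $1/\ell=0$. By \eqref{rsq}, $P$ is $\rho^{-1}$ times the linearization of $\theta_1$. The linearized phase of a Lagrangian is its Laplacian, up to first-order terms and a universal sign. Applying Lemma \ref{phaselemma} to a small multiple of $s$ shows that the sign is positive here. So $\jp^2P$ is uniformly elliptic, and (b) gives its principal part in two places.
\begin{enumerate}
\item[(P1)] Along $\eta=0$, it is $\Delta_\eta$ plus an elliptic operator in $(x,\xi)$.
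\item[(P2)] Along $\eps=0$, $\xi=0$, $s=1$, it is $\Delta^h+\Delta_\xi$ plus an operator in $\eta$.
\end{enumerate}
Here $\Delta^h$ is the horizontal Laplacian of the normal connection.

Define a second-order operator on $\Gamma$ by
$$DV=\beta\bigl(P\langle\xi,V\rangle\bigr).$$
It is elliptic by (P2). Since $L_{\langle\xi,V\rangle}$ is the conormal bundle of $\psi(-V)$, equation \eqref{theta0} shows that $D$ is the linearized mean curvature, with nearby normal bundles identified by means of $\psi$. In particular, {\em if $M$ is minimal then $D$ is its Jacobi operator}.

To handle the kernel of $D$, we let $M$ move. A {\em reducing family} consists of equivariant immersions $M_a$, smoothly parametrized by a compact manifold $\calA$ (possibly with boundary), and a smooth bundle of finite-dimensional subspaces $W_a\subset\Gamma_a$, such that
\begin{enumerate}
\item[(R1)] the mean curvature $H_a$ lies in $W_a$;
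\item[(R2)] $(V,\kappa)\mapsto D_aV-\kappa$ is a bijection from $W_a^\perp\oplus W_a$ to $\Gamma_a$;
\item[(R3)] the normal variation fields of the family at $a$ project orthogonally onto all of $W_a$.
\end{enumerate}
Every closed minimal submanifold belongs to a reducing family, by the usual Lyapunov-Schmidt argument. Namely, let $W=\ker D$. For $a$ in a small ball of $W$, the implicit function theorem gives a section $a+O(|a|^2)$ whose image $M_a$ under $\psi$ has mean curvature in $W$, with normal bundles identified as above. Conditions (R2) and (R3) hold at $a=0$, and they are open.

We now fix a reducing family and usually drop $a$ from the notation. Locally in $a$, we identify the normal bundles by equivariant isometries, which leaves the operator $\di_s$ unchanged. Constants are independent of $a$ and $\ell$.

\subsection{Approximate Solutions}
\begin{lemma}\label{formal}
For each $K\ge1$ there are $f^K=\sum_{j=1}^K\ell^{-j}f_j$ and $\kappa^K=\sum_{j=0}^{K-1}\ell^{-j}\kappa_j$ which satisfy \eqref{maineq} up to an error of size $O(\ell^{-K})$ in $\calB^0_{-1}$. Here $f_j\in\calS_1$ and $\kappa_j\in W$ depend smoothly on $a$, and $\kappa_0=-H$. The $a$-derivative of the error is also $O(\ell^{-K})$.
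\end{lemma}
\begin{proof}
Suppose that $g\in\calS_{-1}$ and $\beta(g)=0$. Since $g$ is odd and homogeneous, for $s>0$ we may write
$$g=s^{-1}\sum_i\xi_i\,g_i(x,\xi/\sqrt s,\eps/\sqrt s),$$
where the $g_i$ are smooth and $g_i(x,0,0)=0$. Hence $g$ and all its derivatives in $x,\xi,\eps$ are $O(s^{-3/2})$ as $s\to\infty$, locally uniformly. It follows that
$$Tg=\tfrac14\int_s^\infty g(x,\xi,s',\eps)\,ds'$$
belongs to $\calS_1$, and that $4\di_s(Tg+\langle\xi,V\rangle)+g=0$ for every $V\in\Gamma$.

Now expand \eqref{maineq} in powers of $1/\ell$. The term of order zero is $4\di_sf_1+F(0,\kappa_0)$, with $F$ evaluated at $1/\ell=0$. By \eqref{theta0}, $\beta(F(0,\kappa_0))=-H-\kappa_0=0$. So we can solve for $f_1$, leaving a summand $\langle\xi,V_1\rangle$ free. The term of order $j\ge1$ is
$$4\di_sf_{j+1}+\bigl(P\langle\xi,V_j\rangle-m_{\kappa_j}/\rho+h_j\bigr),$$
where $h_j\in\calS_{-1}$ has already been determined. Applying $\beta$ to the bracket gives $DV_j-\kappa_j+\beta(h_j)$. By (R2), this vanishes for a unique choice of $V_j\in W^\perp$ and $\kappa_j\in W$. We then solve for $f_{j+1}$, leaving $V_{j+1}$ free. At the last step we take $V_K=0$. The error bounds follow from Taylor's formula in $1/\ell$.
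\end{proof}

\subsection{Exact Solutions}
Write the linearization of \eqref{maineq} at $(f^K,\kappa^K)$ as
$$(u,\kappa)\longmapsto\calL u+Q\kappa,\qquad\calL=4\ell\di_s+P_\ell.$$
The coefficients of $P_\ell$ differ from those of $P$ by $O(1/\ell)$, smoothly on $\overline E$. Since $F$ involves only derivatives of $f$, the operator $P_\ell$ has no term of order zero.

\begin{lemma}\label{linear}
There is an exponent $k$, depending only on $n$, and there are linear maps $\Pi:\calB^2_1\to W$, bounded uniformly in $\ell$ along with their $a$-derivatives, such that for each $K$ and all large $\ell$ the map
$$\calB^2_1\oplus W\to\calB^0_{-1}\oplus W,\qquad(u,\kappa)\mapsto(\calL u+Q\kappa,\ \Pi u)$$
has an inverse of norm at most $\ell^k$.
\end{lemma}

We postpone the proof to the end of this section.

\begin{prop}\label{solveprop}
For all large $N$ there are $f_a\in\calB^2_1$ and $\kappa_a\in W_a$, of class $C^1$ in $a\in\calA$, such that $\theta_q(f_a)=m_{\kappa_a}$ and
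$$\|f_a\|+\|\di_af_a\|+|\kappa_a+H_a|\le C/\ell.$$
\end{prop}
\begin{proof}
Take $K=2k+1$, and look for a solution $(f^K+u,\kappa^K+\kappa)$ of \eqref{maineq} with $\Pi u=0$. Inverting the linear part turns this into a fixed point problem. Since the second derivative of $F$ is uniformly bounded, the resulting map is a contraction on a ball whose radius is a small multiple of $\ell^{-k}$. It moves the origin by $O(\ell^{k-K})=O(\ell^{-k-1})$. So there is a unique fixed point in the ball, and it has size $O(\ell^{-k-1})$.

By uniqueness, the solution does not depend on the local identification of normal bundles. By the implicit function theorem it is $C^1$ in $a$. Differentiating the equation bounds the $a$-derivative of $(u,\kappa)$ by $C\ell^k(\ell^{-K}+\|u\|+|\kappa|)=O(1/\ell)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
Let $\calL_\infty$ and $Q_\infty$ denote the operators at $\eps=0$, so that $\calL_\infty$ acts on homogeneous functions. At a local maximum of an invariant function we have $\di_su\le0$, even where $s=0$. Hence $\calL$ and $\calL_\infty$ obey the maximum principle. We will compare $\calL$ with the model
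$$\calL'=4\ell\di_s+\jp^{-2}\Delta^h+\Delta_\xi+\Delta_\eta.$$
On invariant functions, $\Delta_\eta+4\ell\di_s$ is the Laplacian of $\C^q$. So $\calL'$ is the restriction of the smooth elliptic operator $\jp^{-2}\Delta^h+\Delta_p$ on $E_q$.

\medskip\noindent{\em Step 1: A Schauder estimate.} We claim that
\begin{equation}\label{schauder}
\|u\|_{C^{2,\alpha}}\le C\bigl(\|\calL u\|_{C^\alpha}+\ell^3\|u\|_{C^0}\bigr).
\end{equation}
This is meant in two settings: on $E$, with $u$ and $\calL u$ measured relative to $\jp^{-1}$ and $\jp^{-3}$; and for $\calL_\infty$ acting on homogeneous functions of degree $0$ or $1$. The proof applies equally to every convex combination of $\calL$ and $\calL'$.

For compactly supported $u$ on $\R^d$, each second directional derivative has H\"older seminorm at most $C[\Delta u]_\alpha$, with $C$ independent of $d$. To see this, write $u=-\int_0^\infty e^{t\Delta}\Delta u\,dt$. Since the heat kernel is a product, a directional derivative of $e^{t\Delta}g$ of order $i=2$ or $3$ can be estimated using only three variables, and is at most $Ct^{(\alpha-i)/2}[g]_\alpha$. To compare two points at distance $h$, use $i=2$ for $t<h^2$ and $i=3$ for $t>h^2$.

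Now cover $E$ by small invariant neighborhoods whose size is independent of $\ell$, rescaling $p$ where it is large. At a point with $\eta=0$, freeze the principal coefficients. By (P1) and a linear change of $(x,\xi)$, we obtain the Laplacian of $\R^{2n}\times\C^q$, to which the preceding estimate applies. The commutator of $4\ell\di_s$ with an invariant cutoff is multiplication by a function of size $O(\ell)$. On the neighborhoods away from $\eta=0$, we treat $4\ell\di_s$ as an ordinary first-order term. Altogether
$$\|u\|_{C^{2,\alpha}}\le C\bigl(\|\calL u\|_{C^\alpha}+\ell\|u\|_{C^{1,\alpha}}\bigr),$$
and interpolation gives \eqref{schauder}.

\medskip\noindent{\em Step 2: Decaying functions.} We have $4\ell\di_s\jp^{-1}=-2\ell\jp^{-3}$, so $\calL\jp^{-1}\le-\jp^{-3}$ for large $\ell$. The same holds along the segment from $\calL$ to $\calL'$. The maximum principle then bounds $\sup\jp|u|$ by $\sup\jp^3|\calL u|$. The model $\calL'$ is surjective, as one sees by solving Dirichlet problems on an exhaustion of $E_q$ and using the same barrier. By \eqref{schauder} and the method of continuity,
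$$\calL:\jp^{-1}C^{2,\alpha}\to\jp^{-3}C^\alpha$$
is invertible on admissible functions, and the inverse has norm $O(\ell^3)$.

\medskip\noindent{\em Step 3: Homogeneous functions near $\xi=0$.} Let $u$ be admissible and homogeneous of degree $j\in\{0,1\}$. Setting $s=1$ makes $u$ a function on $\calN$, on which $4\ell\di_s$ acts as $2\ell(j-\xi\cdot\di)$. Here $\di$ and $\nabla$ denote vertical and horizontal derivatives on $\calN$. Thus $\calL_\infty$ becomes
$$\calK=(\calO+2\ell j)+\Delta^h+R,\qquad\calO=\Delta_\xi-2\ell\,\xi\cdot\di,$$
$$R=c_1\nabla^2+c_2\nabla\di+c_3\di^2+c_4\di+c_5\nabla+c_6.$$
The coefficients $c_i$ are smooth, uniformly in $\ell$. Since $R$ commutes with $\xi\mapsto-\xi$, the coefficients $c_2,c_4$ are odd and the others are even. Together with (P2), this gives
\begin{equation}\label{coeffs}
c_1,c_3=O(|\xi|^2+1/\ell),\qquad c_2,\ \nabla c_2,\ \di c_3,\ c_4=O(|\xi|).
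\end{equation}
For a small $\delta$ to be fixed below, we multiply $R$ by a radial cutoff equal to $1$ on $|\xi|\le\delta$ and supported in $|\xi|\le2\delta$. This preserves \eqref{coeffs} when $\ell\ge\delta^{-2}$, and we continue to write $R$ and $\calK$.

In this step $\|\cdot\|$ is the $L^2$ norm on $\calN$ for the measure $(\ell/\pi)^{c/2}e^{-\ell|\xi|^2}d\xi\,dx$. The operator $\calO$ has eigenvalue $-2\ell i$ on Hermite polynomials of degree $i$. Split a compactly supported, odd, $G$-invariant function as
$$U=\sqrt{2\ell}\,\langle\xi,V\rangle+U',$$
where $U'$ involves only degrees $i\ge3$. This splitting is orthogonal and commutes with $\nabla$. We have
\begin{equation}\label{gauss}
\begin{gathered}
6\ell\|U'\|^2\le\|\di U'\|^2,\qquad\ell\,\bigl\||\xi|U'\bigr\|\le C\|\di U'\|,\\
-\langle(\calO+2\ell j)U,U\rangle\ge2\ell(1-j)\|V\|^2+\tfrac23\|\di U'\|^2.
\end{gathered}
\end{equation}
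The second inequality follows from the first and from $\ell^2\|\xi_iU'\|^2\le\ell\|U'\|^2+\|\di_iU'\|^2$, which is an integration by parts.

We estimate $\langle RU,U\rangle$ by integrating each second-order term by parts once, horizontally for $c_1$ and $c_2$. On the support of $R$, the norm of $|\xi|\,\di U$ is at most $C\|V\|+2\delta\|\di U'\|$. So the terms with $c_2$ and $c_4$ contribute at most
$$C\bigl(\|V\|+\delta\|\di U'\|\bigr)\bigl(\|\nabla U\|+\|U\|\bigr).$$
The terms with $c_1,c_5,c_6$ contribute at most
$$C\bigl(\delta^2\|\nabla U\|^2+\|\nabla U\|\,\|U\|+\|U\|^2\bigr).$$
Finally $\di^2U=\di^2U'$, so by \eqref{coeffs} and \eqref{gauss} the term with $c_3$ contributes at most
$$C\|\di U'\|\,\Bigl\||c_3||\di U|+|\xi|(1+\ell|c_3|)|U|\Bigr\|\le C\|\di U'\|\bigl(\|V\|+\delta^2\|\di U'\|\bigr).$$
Fixing $\delta$ small and then taking $\ell$ large, we obtain
\begin{equation}\label{garding}
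2\ell(1-j)\|V\|^2+\tfrac12\|\nabla U\|^2+\tfrac12\|\di U'\|^2\le-\langle\calK U,U\rangle+C\|V\|^2.
\end{equation}
For $j=0$ this already gives $\|U\|\le\|\calK U\|$.

For $j=1$, let $\chi(|\xi|)$ be a cutoff equal to $1$ on $|\xi|\le\delta/2$ and supported in $|\xi|\le\delta$. Let $V^W$ be the orthogonal projection of $V$ onto $W$. We claim that
\begin{equation}\label{L2}
\|U\|+|\kappa|/\sqrt{2\ell}\le C\bigl(\|\calK U+\chi Q_\infty\kappa\|+|V^W|\bigr).
\end{equation}
If not, there is a sequence $\ell\to\infty$ along which the left side equals $1$ and the bracket tends to $0$. We may assume that $a$ converges and that $\kappa/\sqrt{2\ell}\to\kappa_*$. Since
$$Q_\infty\kappa=-\langle\xi,\kappa\rangle+O\bigl((|\xi|^3+|\xi|/\ell)|\kappa|\bigr),$$
the norms $\|\calK U\|$ are bounded. By \eqref{gauss} and \eqref{garding}, $\|U'\|\to0$ and $V$ is bounded in $H^1$. Passing to a subsequence, $V\to V_*$ in $L^2$, where $V_*\perp W$ and $\|V_*\|+|\kappa_*|=1$.

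Pair $\calK U+\chi Q_\infty\kappa$ with $\Psi=\sqrt{2\ell}\,\langle\xi,\phi\rangle$, for a fixed smooth section $\phi$. The self-adjoint operator $\calO+2\ell$ annihilates $\Psi$, so it contributes nothing. In the variable $\sqrt\ell\,\xi$, the coefficients of $R$ and their first two derivatives are bounded by a fixed polynomial, by \eqref{coeffs}. So $\|(\Delta^h+R)^*\Psi\|$ is bounded, and the contribution of $U'$ tends to $0$. By the definition of $D$, the difference between $(\Delta^h+R)\langle\xi,V\rangle$ and $\langle\xi,DV\rangle$ is a second-order operator on $V$ whose coefficients, with their horizontal derivatives, are $O(|\xi|^3+|\xi|/\ell)$. Moving the derivatives onto $\phi$ and taking the limit gives $DV_*-\kappa_*=0$ weakly. Then $V_*$ is smooth, and we have contradicted (R2). This proves \eqref{L2}.

For $u\in\calB^2_1$ with leading part $u_1$, we define $\Pi u=V^W$, where $V$ is computed from $U=\chi\,u_1|_{s=1}$. This has the required bounds.

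\medskip\noindent{\em Step 4: Homogeneous functions on the whole link.} Let $u$ be as in Step 3, put $g=\calL_\infty u+Q_\infty\kappa$, and let $b=\|g\|_{C^\alpha}+|\Pi u|$. When $j=0$ we omit $\kappa$ and $\Pi$. Apply Step 3 to $U=\chi\,u|_{s=1}$. The commutator of $\calK$ with $\chi$ is supported where the Gaussian is exponentially small. Hence, for some $\gamma>0$,
$$\|U\|+|\kappa|/\sqrt\ell\le Cb+e^{-\gamma\ell}\|u\|_{C^1}.$$
Fix a constant $A\ge2$. On $|\xi|\le2A/\sqrt\ell$ the Gaussian density is bounded below. Averaging over balls of radius $\ell^{-5}$ in the $2n$-dimensional manifold $\calN$ gives
\begin{equation}\label{inner}
|u|\le C\ell^{5n}b+C\ell^{-5}\|u\|_{C^1}\qquad\text{on }S\cap\{|\xi|\le A|\eta|/\sqrt\ell\}.
\end{equation}

On the rest of $S$ we use the barrier $B=|\xi|^2|p|^{j-2}$, which has the same degree as $u$. There $|\xi|^2\ge A^2/2\ell$. So if $A$ is large enough,
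$$\calL_\infty B\le-2\ell|\xi|^2+C\le-1,\qquad 1/\ell\le B\le1.$$
By the maximum principle, the largest value of $|u|/B$ in this region either is attained on its boundary or is at most $\|\calL_\infty u\|_{C^0}$. With \eqref{inner}, this gives
$$\|u\|_{C^0}\le C\ell^{5n+1}b+C\ell^{-4}\|u\|_{C^1}.$$
Substituting in \eqref{schauder} and absorbing the last term,
$$\|u\|_{C^{2,\alpha}}+|\kappa|\le C\ell^{5n+4}b.$$

Thus $(u,\kappa)\mapsto(g,\Pi u)$ is injective. By \eqref{schauder}, the operators on the segment from $\calL_\infty$ to $\calL'_\infty$ are semi-Fredholm, so they all have the same index. The operator $\calL'_\infty$ is the Laplacian of the unit sphere bundle of $E_q$ plus a constant, and it has index zero on admissible functions. Hence our map is also surjective.

\medskip\noindent{\em Step 5: Conclusion.} The operator in the lemma is triangular with respect to the three summands of $\calB^2_1$ and $\calB^0_{-1}$. We solve first for $(u_1,\kappa)$ and then for $u_0$, using Step 4, and last for the decaying part, using Step 2. The off-diagonal blocks have norm $O(\ell)$, so we may take $k=10n+14$.
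\end{proof}

\section{Existence of Special Lagrangian Deformations}\label{exsect}
It remains to choose $a$ so that $\kappa_a=0$. The part of $f_a$ of degree one defines a Lagrangian cone in $X_0$. Let $\Lambda_a$ be its link, with the measure $\mu$ of Lemma \ref{vollemma}. By (a), the phase of the cone is $\theta=\langle\xi,\kappa_a\rangle$ on $|p|=1$. Define
$$\Phi_N(a)=\int_{\Lambda_a}\cos\theta\,d\mu.$$

Let $Z$ be the Euler field of the cotangent fibers. On $X_0$ it is orthogonal to the level sets of $r$, with $|Z|^2=r/2$, and $d(\iota_Z\Omega)=N\Omega$ by (a). On the link, $\iota_Z\Omega=|Z|e^{\ri\theta}\dvol$.

Let $\dot a\in T_a\calA$. Write $V$ for the corresponding normal variation of $M_a$, and $Y$ for the variation of $\Lambda_a$ within $\{r=1\}$. The components of $Y$ in the complex span of $T\Lambda_a$ contribute nothing to $\iota_Y\Omega|_{\Lambda_a}$. The remaining component is $\pm2\lambda(Y)JZ$. So Stokes' theorem gives
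$$d\Phi_N(\dot a)=\pm2N\int_{\Lambda_a}\lambda(Y)\sin\theta\,d\mu,$$
with a fixed sign.

For the conormal bundles themselves, $\lambda(Y)=\langle\xi,V\rangle$. By Prop. \ref{solveprop}, the actual function $\lambda(Y)$ differs from this by an invariant odd function whose $C^1$ norm is $O(|\dot a|/\ell)$. Thus
$$\lambda(Y)=\langle\xi,V\rangle+O(|\xi||\dot a|/\ell),\qquad\sin\theta=\langle\xi,\kappa_a\rangle+O(|\xi|^3|\kappa_a|).$$
Using \eqref{moments} and $N/\ell\to1$, we find that, uniformly on $\calA$,
\begin{equation}\label{dPhi}
d\Phi_N(\dot a)=\pm\int_{M_a}\langle V,\kappa_a\rangle+o(1)|\dot a||\kappa_a|.
\end{equation}
This leads to the following statement.

\begin{thm}\label{reducethm}
For any reducing family, the functions $\Phi_N$ converge in $C^1(\calA)$ to $a\mapsto\Vol(M_a)$. If $N$ is large and $a$ is a critical point of $\Phi_N$, then $L_{f_a}$ is a smooth, complete, exact special Lagrangian in $T^*\CP^N$. It is asymptotic to a special Lagrangian cone with smooth link, and $\|f_a\|\le C/N$ in $\calB^2_1$.
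\end{thm}
\begin{proof}
Lemma \ref{vollemma} shows that $\Phi_N$ converges uniformly to the volume. Since $\kappa_a\to-H_a$, equation \eqref{dPhi} shows that the derivatives converge uniformly too.

By (R3) there is $\dot a$ with $|\dot a|\le C|\kappa_a|$ whose variation field projects to $\kappa_a$. At a critical point, \eqref{dPhi} then reads $(1+o(1))|\kappa_a|^2=0$. So $\kappa_a=0$, and both $L_{f_a}$ and its cone have phase zero. They are minimal and of class $C^{1,\alpha}$, hence smooth. By the definition of $\calB^2_1$, the quantities \eqref{jets} for $f_a$ converge to those of its homogeneous part at the rate $1/|p|$.
\end{proof}

\begin{thm}\label{mainthm}
Let $M$ be a closed connected minimal submanifold of $\CP^n$, and let $G$ be a compact group of symmetries of $M$, possibly trivial. Assume that each $G$-invariant Jacobi field is the normal part of a Killing field. Then for all sufficiently large $N$ there is an admissible function $f$, with $\|f\|\le C/N$ in $\calB^2_1$, such that $L_f\subset T^*\CP^N$ is a complete, properly immersed, asymptotically conical special Lagrangian for the Stenzel metric. If $M$ is embedded, then $L_f$ is embedded and is Hamiltonian isotopic to the conormal bundle of $M$.
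\end{thm}
\begin{proof}
Let $\calA$ be the centralizer of $G$ in the isometry group of $\CP^n$. Put $M_a=a\cdot M$ and $W_a=\ker D_a$. Condition (R1) holds because $H_a=0$, and (R2) holds because the Jacobi operator is elliptic and self-adjoint. Averaging over $G$ shows that each invariant Jacobi field comes from an invariant Killing field, which gives (R3).

Since $\calA$ is a closed manifold, $\Phi_N$ has a critical point $a$. Apply Theorem \ref{reducethm}, and move the result back by the isometry $a^{-1}$. The last assertion was proved in section \ref{lagsect}.
\end{proof}

Minimality cannot be omitted, even if we ask only for the cone and allow a larger deformation.

\begin{thm}\label{convthm}
Let $M\subset\CP^n$ be any closed submanifold. Suppose that for infinitely many $N$ there is a smooth invariant function $f$, homogeneous of degree one, with $\|f\|_{C^2}=o(N^{-1/2})$, which defines a special Lagrangian cone in $X_0$. Then $M$ is minimal.
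\end{thm}
\begin{proof}
The link of a minimal cone is minimal in $\{r=1\}$. So the volume of $\Lambda_f$ is stationary when $M$ is varied and $f$ is held fixed. By the last assertion of Lemma \ref{vollemma}, the volume of $M$ is stationary as well.
\end{proof}

For homogeneous spaces, Theorem \ref{reducethm} needs no hypothesis on Jacobi fields. We combine it with Hsiang's device of maximizing the volume of an orbit \cite{Hs}.

\begin{cor}\label{homcor}
Let $M=G/G_0$ be a connected homogeneous space of a compact Lie group. There is an equivariant immersion of $M$ into some $\CP^n$ such that, for all large $N$, its conormal bundle in $T^*\CP^N$ can be deformed through proper exact Lagrangian immersions to an asymptotically conical special Lagrangian.
\end{cor}
\begin{proof}
Choose a unitary representation $\C^n$ of $G$, with $2n>\dim M$, containing a vector $v$ whose stabilizer is $G_0$. Let $\Sigma$ be the component through $[1:v]$ of the fixed point set of $G_0$ in $\CP^n$. Each $a\in\Sigma$ defines an orbit map $M\to\CP^n$. Its volume is continuous in $a$, and it is positive and smooth where the map is an immersion.

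Let $\calA\subset\Sigma$ be the set where the volume is at least some positive regular value below its maximum, and take $W_a=\Gamma_a$. This is the space of $G_0$-fixed normal vectors at $a$, which is the normal projection of $T_a\Sigma$. Hence (R1)--(R3) hold. We restrict to a component of $\calA$ on which the maximum is attained. For large $N$ the function $\Phi_N$ attains its maximum in the interior, and Theorem \ref{reducethm} applies. The conormal bundles of the members of this family are all deformations of one another.
\end{proof}

We end with some submanifolds to which Theorem \ref{mainthm} applies, although their conormal bundles are not themselves special Lagrangian.

\begin{egg}
Let $M\subset\CP^n$ be the Clifford torus, and let $G$ be generated by the diagonal unitary matrices and the permutations of coordinates. Then $\Gamma=0$. We obtain embedded special Lagrangians diffeomorphic to $T^n\times\R^{2N-n}$. Already for $n=2$, $M$ is not austere, by the classification in \cite{II}.
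\end{egg}

\begin{egg}
Let $M\subset\CP^n$ be a homogeneous minimal hypersurface. An invariant normal field is parallel, and the Jacobi operator multiplies it by $|A|^2+2n+2>0$, so the theorem applies. For instance, $M$ may be the minimal geodesic sphere. For $n\ge2$ its Hopf lift $S^1\times S^{2n-1}$ is not austere, so by \cite[Cor.~2]{Iv} neither is $M$.
\end{egg}

\begin{egg}
Let $M$ be a closed minimal submanifold of $S^n$ whose Jacobi fields all come from rotations, and immerse it in $\RP^n\subset\CP^n$. Let $G$ be generated by complex conjugation. The invariant normal fields are those tangent to $\RP^n$, so the theorem applies. By the work of Kapouleas and Wiygul \cite{KW}, this includes the Lawson surfaces $\xi_{g,1}$ of every genus $g\ge2$. By \cite{II}, none of these is austere in $\CP^3$.
\end{egg}

\end{document}
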